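\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}{Definition}[section]
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cN}{{\cal N}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bk}{{\bf k}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\wt}{\mathop{\rm wt}}
\newcommand{\ve}{\varepsilon}

\title{\bf Elliptic Screening Operators and Quantum Groups:\\
\large Construction of the transfer matrix\\ for the deformed $W$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kernels of the screening operators of a deformed $W$-algebra form an
elliptic Feigin-Odesskii algebra. We prove that this algebra is canonically
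isomorphic to its trigonometric limit, for every symmetric quiver with real
parameters and every value of the nome. Consequently, for generic $q$, every
homomorphism of Verma modules over a quantum Kac-Moody algebra has an elliptic
deformation, compatible with composition, and in finite type there are no other
kernels. This is the correspondence asked for by Feigin, Jimbo, Miwa, Odesskii
and Pugai. We use it to construct the elliptic deformation of the transfer
matrices of Bazhanov, Lukyanov and Zamolodchikov, with all their fusion relations.
\end{abstract}

\section{Introduction}

The subject of this paper is the algebra of screening operators of a deformed
$W$-algebra. It contains the nonlocal integrals of motion ${\cal G}_m$ of
\cite{FKSW1,FKSW2,KS}. We describe it in terms of ordinary quantum groups.

We begin with the conformal theory, where the answer is classical.
The screening charges obey the quantum Serre relations, and the integration cycles
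for products of screening currents correspond to singular vectors in Verma
modules over $U_q(\g)$ \cite{BMP,SV,FF1}. For $\g$ of finite type this
dictionary gives the Felder complexes. For affine $\g$ at the critical level it
gives the nonlocal integrals of motion. V.Bazhanov et al.\ \cite{BLZ,BHK}
assembled the latter into transfer matrices ${\bf T}_V(\lambda)$, which are traces
of the universal $R$-matrix over representations $V$. Their fusion relations
are the relations of the Grothendieck ring.

No such dictionary has been available after deformation. The deformed screening
currents have elliptic exchange relations \cite{FF2}. They are integrated against
theta function kernels, which multiply in the shuffle algebra of B.Feigin and
A.Odesskii \cite{FO1,FO2}, and the Serre relations between screening charges
are lost. For this reason B.Feigin, M.Jimbo, T.Miwa, A.Odesskii and Y.Pugai
built their kernels for the deformed $W_n$ algebra by hand. They asked for a
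deformed analogue of the correspondence with singular vectors
\cite[Section 1]{FJMOP}. The same obstacle appears in \cite{FKSW1,KS}. As explained
there, the elliptic universal $R$-matrix does not lie in a product of Borel
subalgebras, so the construction of ${\bf T}_V(\lambda)$ cannot be repeated.
T.Kojima and J.Shiraishi \cite{KS} worked instead with explicit formulae for
${\cal G}_m$, and reduced their commutativity to a theta identity.

Later work concerns particular families of kernels. The commutative algebra of the
quiver with one vertex was studied in \cite{FHHSY}. For the cyclic quiver,
B.Feigin and A.Tsymbaliuk \cite{FT} determined the trigonometric algebra and
related it to transfer matrices of $U_q(\widehat{gl_N})$. B.Feigin, M.Jimbo and
E.Mukhin \cite{FJM} obtained the ${\cal G}_m$ from quantum toroidal algebras.
M.Jimbo and T.Kojima \cite{JK1,JK2} wrote down kernels in types $D$ and $E$, and proved
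their commutativity in type $D$.

Our main theorem treats all kernels and all symmetric quivers at once. Let
$\cQ^p_\beta(\chi)$ be the space of elliptic kernels with nome $p$, weight $\beta$
and momentum $\chi$, and let $\cA_\beta(\chi)$ be its trigonometric counterpart.
For real parameters and every $0<|p|<1$ we construct isomorphisms
$$L_p:\cA_\beta(\chi)\stackrel{\sim}{\longrightarrow}\cQ^p_\beta(\chi),
\qquad L_p(v*v')=L_p(v)*L_p(v').$$
The inverse of $L_p$ is an explicit constant term. No genericity is required, and roots of
unity are allowed. Thus the elliptic algebra does not depend on the elliptic
curve, and every product identity in it follows from its trigonometric limit.

The method is to regard an elliptic kernel as a twisted trace on the trigonometric
shuffle algebra. We show that every twisted trace on the small subalgebra of bounded
functions extends uniquely to the whole algebra, and that the extension comes from
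an elliptic function. The pairing between elliptic and rational functions goes
back to V.Tarasov and A.Varchenko \cite{TV}, and D.Klyuev \cite{K} used such
integrals to describe twisted traces on $q$-Weyl algebras. The bilinear form and the
slope factorization of the shuffle algebra are due to A.Negu\c{t} \cite{N1,N2}.
We reprove the versions that we need.

Here is the plan. Section 2 introduces the two shuffle algebras.
Section 3 constructs $L_p$. In Section 4 we obtain, for every symmetrizable
Kac-Moody algebra and generic $q$, the embedding
$${\rm Hom}_{U_q(\g)}(M(\Lambda-\beta),M(\Lambda))\hookrightarrow\cQ^p_\beta(\chi),$$
which is bijective in finite type, and we construct elliptic transfer matrices for
every affine type. In Section 5 we realize them as operators for
$W_{q,t}(\widehat{sl_N})$, satisfying
$${\bf T}_{V\otimes W}(\lambda)={\bf T}_V(\lambda){\bf T}_W(\lambda),\qquad
[{\bf T}_V(\lambda),{\cal G}_m]=[{\bf T}_V(\lambda),{\cal I}_n]=0,$$
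where ${\cal I}_n$ are the local integrals of motion.
The Appendix contains the normal orderings used there.

We close with the limits of these results. In the notation of \cite{KS} we take
$r$, $s$ and the momenta real. Then $q=e^{\pi\sqrt{-1}/r}$, and $p\to0$ is the
conformal limit $x\to1$. At roots of unity the main theorem holds in full. There we
show, in types $ADE$, that the singular vectors of the small quantum group embed
into $\cA$, but not that they exhaust it. We do not study the cohomology of Felder complexes.

\section{The Feigin-Odesskii Algebra}

Let $I$ be a finite set and $\alpha_i$ $(i\in I)$ the standard basis of $\Z^I$.
A weight is an element $\beta=\sum\beta_i\alpha_i$ with $\beta_i\geq0$.
For each ordered pair $(i,j)$ we fix a finite list $T_{ij}$ of complex numbers of
modulus one, which label the arrows $i\to j$ of a quiver. We assume that $T_{ij}$ and
$T_{ji}$ have the same length $d_{ij}\geq 0$. Put
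\begin{equation}
\zeta_{ij}(w)=\prod_{t\in T_{ij}}\frac{1-tw}{1-w},\qquad
q_{ij}=\prod_{t\in T_{ij}}t,\qquad
q(\gamma,\beta)=\prod_{i,j}q_{ij}^{\gamma_i\beta_j}.
\end{equation}
Thus $\zeta_{ij}(0)=1$ and $\zeta_{ij}(\infty)=q_{ij}$.

\subsection{Trigonometric Shuffle Algebra}

A function of weight $\beta$ depends on variables $w_1,\dots,w_n$ with colours
$i_1,\dots,i_n\in I$, where $\sum_a\alpha_{i_a}=\beta$, and is symmetric in the
variables of each colour. We abbreviate
$$d_{ab}=d_{i_ai_b},\qquad \zeta_{ab}=\zeta_{i_ai_b}(w_a/w_b),\qquad
\Delta=\prod_{a<b}(w_a-w_b)^{d_{ab}}.$$

\begin{df}
The shuffle product of functions $f,g$ of weights $\gamma,\beta$ is
\begin{equation}\label{shuffle}
f*g=\sum_{A\sqcup B}f(w_A)\,g(w_B)\prod_{a\in A,\,b\in B}\zeta_{ab},
\end{equation}
summed over the splittings of the variables into sets of weights $\gamma$ and $\beta$.
We denote by $\cS$ the algebra generated by the functions $e_{i,k}=w^k$
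of weight $\alpha_i$ $(i\in I,\ k\in\Z)$.
\end{df}

Let $\cS_\beta$ be the part of weight $\beta$, and $\cS_{\beta,d}$ its homogeneous part
of degree $d$. The word $e_{\bi,\bk}=e_{i_1,k_1}*\cdots*e_{i_n,k_n}$ is the sum of
$w^\bk\prod_{a<b}\zeta_{ab}$ over the colour preserving permutations. Hence
$\Delta f$ is a Laurent polynomial for $f\in\cS_\beta$, and $\cS_\beta$ is a module over the symmetric
Laurent polynomials.

Let $A$ be a set of variables of weight $\gamma$, with complement $B$. We write
$\deg_\gamma f$ for the order of growth of $f(\rho w_A,w_B)$ as $\rho\to\infty$.
Since $\zeta_{ij}$ is finite at $0$ and $\infty$,
\begin{equation}\label{subadd}
\deg_\gamma(f*g)\leq\max_{\gamma'+\gamma''=\gamma}(\deg_{\gamma'}f+\deg_{\gamma''}g).
\end{equation}
For an integer $H\geq0$ put
$$\cS_\beta^{\leq H}=\{f\in\cS_{\beta,0}\mid \deg_\gamma f\leq H\ \mbox{for all}\ \gamma\},
\qquad \cB_\beta=\cS_\beta^{\leq0}.$$
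These spaces are finite dimensional, because $\Delta f$ is homogeneous with bounded degree
in each variable. By (\ref{subadd}), $\cB=\oplus\cB_\beta$ is a subalgebra.
For $f\in\cB$ the limits $f^{A\to\infty}$ and $f^{A\to0}=f^{B\to\infty}$ of
$f(\rho w_A,w_B)$ exist.

Let $\chi=(\chi_i)_{i\in I}$ with $|\chi_i|=1$. Given $\chi$ and $\beta$, we put
\begin{equation}\label{mu}
\mu_i=\chi_i\,q(\beta-\alpha_i,\alpha_i),\qquad \mu^\gamma=\prod_i\mu_i^{\gamma_i},\qquad
\chi^{(\beta)}_i=\chi_i\,q(\alpha_i,\beta)q(\beta,\alpha_i).
\end{equation}

\begin{df}
$\cA_\beta(\chi)$ is the space of $v\in\cB_\beta$ such that
$v^{A\to0}=\mu^{\wt A}\,v^{A\to\infty}$ for every set $A$ of variables.
\end{df}

Conditions of this kind were introduced in \cite{FHHSY,FT}.

\subsection{Elliptic Shuffle Algebra}

For $0<|p|<1$ put $(w;p)_\infty=\prod_{k\geq0}(1-p^kw)$ and
$$\theta(w)=(w;p)_\infty(p/w;p)_\infty,\qquad
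\zeta^p_{ij}(w)=\prod_{t\in T_{ij}}\frac{\theta(tw)}{\theta(w)}.$$
Let $\Omega$ be the domain $|p|<|w_a/w_b|<|p|^{-1}$ (all $a,b$).

\begin{df}
$\cQ^p_\beta(\chi)$ is the space of meromorphic functions $\Phi$ of weight $\beta$
on $(\C^\times)^n$ such that\\
{\rm (E1)} $\Phi(\dots,pw_a,\dots)=\mu_{i_a}\Phi(\dots,w_a,\dots)$ for every $a$;\\
{\rm (E2)} on $\Omega$, $\Delta\Phi$ is a locally uniform limit of functions
$\Delta f$ with $f\in\cS_\beta$.\\
Such functions are multiplied by $(\ref{shuffle})$ with $\zeta^p_{ij}$ in place of $\zeta_{ij}$.
\end{df}

We have $\zeta^p_{ij}(pw)=q_{ij}^{-1}\zeta^p_{ij}(w)$. So if $\Phi$ satisfies (E1) for
$(\gamma,\chi^{(\beta)})$ and $\Phi'$ for $(\beta,\chi)$, then $\Phi*\Phi'$ satisfies it for
$(\gamma+\beta,\chi)$. The shift $\chi\mapsto\chi^{(\beta)}$ is the change of momentum
caused by the screening currents.

Condition (E2) imposes on $\Phi$ the pole and wheel conditions of $\cS$.
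Suppose that $\cS_\beta$ is defined by poles on diagonals and by vanishing on wheels.
This holds for generic parameters in finite type \cite{NT} and for the cyclic quiver \cite{N3}.
Then (E2) is equivalent to the same conditions on $\Phi$, by Cartan's theorem B
and Laurent expansion on the Stein domain $\Omega$. In these cases $\cQ^p$ is the
algebra of kernels used in \cite{FJMOP,KS}.

\subsection{Factorization}

If $\deg_\gamma f\leq H$, we put
$f_{\gamma,H}=\lim_{\rho\to\infty}\rho^{-H}f(\rho w_A,w_B)$, where $\wt A=\gamma$.

\begin{lem}\label{lead}
For $f\in\cS_\beta$ we have $f_{\gamma,H}\in\cS_\gamma\otimes\cS_{\beta-\gamma}$.
If $A'\subset A$ or $A'\supset A$, the growth of $f_{\gamma,H}$ in $w_{A'}$
is at most that of $f$.
\end{lem}
{\it Proof.}~~Take a word, and expand in $\rho^{-1}$ the factors $\zeta_{ab}$ which join
$A$ and $B$. Every coefficient is a sum of products of a word in $w_A$ and a word in
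$w_B$. This proves the first claim. For the second, the leading coefficient of
$\Delta f$ consists of some of its monomials, while the leading coefficient of $\Delta$ has the same
degree in $w_{A'}$ as $\Delta$.~~~Q.E.D.

\medskip
Choose $\ve_i>0$ such that $1$ and the $\ve_i$ are linearly independent over
${\mathbb Q}$, and put
$$\nu(f)=\max_\gamma\,(\deg_\gamma f-\ve\cdot\gamma),\qquad
\ve\cdot\gamma=\sum_i\ve_i\gamma_i.$$
For $f\neq0$ we have $\nu(f)\geq0$, and $\nu(f)=H-\ve\cdot\gamma$ for a unique pair $(H,\gamma)$.
In each weight the possible values form a discrete set. By (\ref{subadd}), $\nu$ defines
an algebra filtration of $\cS$, and the spaces
$$\cS^+_{\gamma,d}=\{f\in\cS_{\gamma,d}\mid\nu(f)\leq d-\ve\cdot\gamma\},\qquad
\cS^-_{\gamma,d}=\{f\in\cS_{\gamma,d}\mid\nu(f)\leq0\}$$
span subalgebras $\cS^\pm$. For $\gamma\neq0$, a nonzero $\cS^+_{\gamma,d}$ has $d\geq1$.
When we work in weight $\beta$, we choose $\ve\cdot\beta<1$. Then for $\gamma\leq\beta$
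a nonzero $\cS^-_{\gamma,d}$ has $d\leq0$, and $\cS^-_{\gamma,0}=\cB_\gamma$.
Moreover $\nu(f)=H-\ve\cdot\gamma$ implies $H=\max_{\gamma'}\deg_{\gamma'}f$.

\begin{prop}\label{fact}
The symbol maps $f\mapsto f_{\gamma,H}$, defined for $\nu(f)\leq H-\ve\cdot\gamma$, induce
an isomorphism ${\rm gr}\,\cS\cong\cS^+\otimes\cS^-$. The product on the right is
\begin{equation}\label{twist}
(f_+\otimes f_-)(g_+\otimes g_-)=q(\wt f_+,\wt g_-)\,(f_+*g_+)\otimes(f_-*g_-).
\end{equation}
\end{prop}
{\it Proof.}~~Let $\nu(f)\leq H-\ve\cdot\gamma$. By Lemma \ref{lead}, the growth of the symbol in
$A'\subset A$ is at most $H-\ve\cdot\gamma+\ve\cdot\wt A'$. Its growth in $B'\subset B$ is at most
$\deg_{\gamma+\wt B'}f-H\leq\ve\cdot\wt B'$. So the symbol lies in $\cS^+\otimes\cS^-$.
It vanishes exactly when $\nu(f)<H-\ve\cdot\gamma$.

Let $\nu(f)\leq H_1-\ve\cdot\gamma_1$, $\nu(g)\leq H_2-\ve\cdot\gamma_2$ and
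$\wt A=\gamma_1+\gamma_2$. Consider the term of $f*g$ in which $f$ and $g$ have the variables
$A_1$ and $A_2$. Its growth in $w_A$ reaches $H_1+H_2$ only if $A\cap A_1$ and $A\cap A_2$ have
weights $\gamma_1$ and $\gamma_2$. For $a\in A_1$ and $b\in A_2$, the factor $\zeta_{ab}$
tends to $q_{i_ai_b}$ if $a\in A$, $b\notin A$. It tends to $1$ if $a\notin A$, $b\in A$, and is
otherwise unchanged. This gives (\ref{twist}). In particular $f_-*f_+$ has the symbol
$f_+\otimes f_-$, which proves surjectivity.~~~Q.E.D.

\subsection{Bilinear Form}

For $f\in\cS_\beta$ and a word of weight $\beta$ we put
\begin{equation}\label{form}
(e_{\bi,\bk},f)=\mbox{constant term of }\ \frac{w^\bk f(w)}{\prod_{a<b}\zeta_{ba}}
\ \mbox{ in }\ |w_1|\gg\cdots\gg|w_n|.
\end{equation}
If $f=e_{{\bf j},{\bf l}}$, this is the sum, over the permutations $\sigma$ with
$j_{\sigma(a)}=i_a$, of the constant terms of
$$\prod_aw_a^{k_a+l_{\sigma(a)}}\prod_{a<b,\ \sigma(a)<\sigma(b)}\frac{\zeta_{ab}}{\zeta_{ba}},$$
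each ratio being expanded in $w_b/w_a$. This expression is symmetric in the two words.
So (\ref{form}) defines a symmetric bilinear form on $\cS_\beta$, which pairs degree $d$ with degree $-d$.
It is nondegenerate, since a function is determined by its expansion.
Expanding first in $|w_A|\gg|w_B|$, where the factors $\zeta_{ba}$ joining $A$ and $B$ tend to $1$, we get
\begin{equation}\label{prodpair}
(f*g,h)=(f\otimes g,h_{\gamma,H})\qquad
(f\in\cS_{\gamma,-H},\ \ \deg_\gamma h\leq H).
\end{equation}
Put $\cN^H_\beta=\sum_{\gamma}\sum_{k>H}\cS_{\gamma,-k}*\cS_{\beta-\gamma,k}\subset\cS_{\beta,0}$.

\begin{prop}\label{dual}
For $H\geq0$ we have $\cS_{\beta,0}=\cS_\beta^{\leq H}\oplus\cN^H_\beta$, and the form identifies
$\cS^{\leq H}_\beta$ with the dual of $\cS_{\beta,0}/\cN^H_\beta$.
In particular the form is nondegenerate on $\cB_\beta$. The projection
$\pi:\oplus_\beta\cS_{\beta,0}\to\cB$ along $\cN^0=\oplus_\beta\cN^0_\beta$ is an algebra homomorphism.
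\end{prop}
{\it Proof.}~~Let $f\in\cS_{\beta,0}$ have $\nu(f)=k-\ve\cdot\gamma$ with $k>H$. By Proposition
\ref{fact}, we can lower $\nu(f)$ by subtracting products $f_-*f_+$ with $\deg f_+=k$.
By induction $\cS_{\beta,0}=\cS^{\leq H}_\beta+\cN^H_\beta$. By (\ref{prodpair}) the two summands
are orthogonal. Hence $\cS_\beta^{\leq H}$ injects into the dual of $\cS_{\beta,0}/\cN^H_\beta$,
whose dimension is at most $\dim\cS_\beta^{\leq H}$. This proves the first two claims.
The last holds because $\cN^0$ is a two-sided ideal and $\cB$ is a subalgebra.~~~Q.E.D.

\section{The Isomorphism $L_p$}

\subsection{Elliptic and Trigonometric Kernels}

For an ordering of the variables we put
$$\Pi=\prod_{a\neq b}\prod_{k\geq1}\zeta_{i_ai_b}(p^kw_a/w_b),\qquad
D=\Pi\prod_{a<b}\zeta_{ba},\qquad
\Theta=\prod_{a<b}\theta(w_b/w_a)^{d_{ab}}.$$
The function $\Pi$ is symmetric, holomorphic and invertible on $\Omega$. The functions $D$ and $\Theta$ are
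holomorphic and invertible on the alcove
\begin{equation}\label{alcove}
|w_1|>|w_2|>\cdots>|w_n|>|pw_1|.
\end{equation}
Both are invariant under the rotation
\begin{equation}\label{rot}
(w_1,\dots,w_n;\,i_1,\dots,i_n)\longmapsto(w_2,\dots,w_n,pw_1;\,i_2,\dots,i_n,i_1),
\end{equation}
which preserves the alcove. Indeed, extend the variables by $w_{a+n}=pw_a$. Then $D$ and $\Theta$ are
the products of $\zeta_{ba}$ and of $(1-w_b/w_a)^{d_{ab}}$ over the pairs $a<b$ with
$a\not\equiv b \bmod n$, taken up to translation by $n$.

\begin{df}
For $\Phi\in\cQ^p_\beta(\chi)$ we put, integrating over a torus in $(\ref{alcove})$,
\begin{equation}\label{ellpair}
\langle e_{\bi,\bk},\Phi\rangle=\oint\prod_{a=1}^n\frac{dw_a}{2\pi\sqrt{-1}w_a}\,
\frac{w^\bk\,\Phi(w)}{D(w)}.
\end{equation}
\end{df}

This defines a linear functional on $\cS_\beta$. Indeed, $\Pi^{-1}$ is a limit of symmetric Laurent
polynomials on $\Omega$. So by (E2), $\Phi/\Pi$ is a limit of elements $f\in\cS_\beta$ on the torus, and
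(\ref{ellpair}) is the limit of $(e_{\bi,\bk},f)$.
We can now state the first {\bf Main Result}.

\begin{thm}\label{main}
Let $0<|p|<1$. For every $v\in\cA_\beta(\chi)$ there is a unique
$L_p(v)\in\cQ^p_\beta(\chi)$ such that
\begin{equation}\label{char}
\langle f,L_p(v)\rangle=(f,v)\qquad\mbox{for all }f\in\cB_\beta.
\end{equation}
The map $L_p:\cA_\beta(\chi)\to\cQ^p_\beta(\chi)$ is a linear isomorphism.
For $v\in\cA_\gamma(\chi^{(\beta)})$ and $v'\in\cA_\beta(\chi)$ we have
$v*v'\in\cA_{\gamma+\beta}(\chi)$ and
\begin{equation}\label{mult}
L_p(v*v')=L_p(v)*L_p(v').
\end{equation}
The function $\Theta L_p(v)$ is holomorphic on $\{|p|<1\}\times(\C^\times)^n$, and $L_0(v)=v$.
\end{thm}

\noindent{\bf Example}~~Let $\beta=\alpha_1+\alpha_2$, $T_{12}=\{t\}$, $T_{21}=\{t'\}$ with $tt'\neq1$,
and $w=w_2/w_1$. For $\mu_1=\mu_2^{-1}=c$, Ramanujan's ${}_1\psi_1$ sum evaluates (\ref{ellpair}) and gives
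$$L_p\left(\frac{1-cw}{1-w}\right)=
\frac{(p;p)_\infty(ptt';p)_\infty}{(ptc;p)_\infty(pt'/c;p)_\infty}\,\frac{\theta(cw)}{\theta(w)}.$$

\subsection{Twisted Traces}

We fix $\beta$ and $\chi$. In this subsection $p$ is either a number with $0<|p|<1$ or an indeterminate.

\begin{df}
A trace on $\cS$ is a linear functional $\ell$ on $\cS_{\beta,0}$ such that
\begin{equation}\label{trace}
\ell(g*f)=\mu^\gamma p^d\,\ell(f*g)\qquad(f\in\cS_{\gamma,d},\ g\in\cS_{\beta-\gamma,-d}).
\end{equation}
A trace on $\cB$ is a functional on $\cB_\beta$ which satisfies $(\ref{trace})$ for $f,g\in\cB$.
\end{df}

\begin{lem}\label{Atrace}
The map $v\mapsto(\,\cdot\,,v)$ is a bijection from $\cA_\beta(\chi)$ to the space of $\C$-valued traces on $\cB$.
\end{lem}
{\it Proof.}~~Let $v\in\cB_\beta$, $f\in\cB_\gamma$, $g\in\cB_{\beta-\gamma}$ and $\wt A=\gamma$.
By (\ref{prodpair}),
\begin{equation}\label{two}
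(f*g,v)=(f\otimes g,v^{A\to\infty}),\qquad(g*f,v)=(f\otimes g,v^{A\to0}).
\end{equation}
Both limits lie in $\cB\otimes\cB$ by Lemma \ref{lead}, and the form on $\cB$ is nondegenerate.~~~Q.E.D.

\begin{lem}\label{Qtrace}
For $\Phi\in\cQ^p_\beta(\chi)$, the restriction of $\langle\,\cdot\,,\Phi\rangle$ to $\cS_{\beta,0}$
is a trace on $\cS$, and it determines $\Phi$.
\end{lem}
{\it Proof.}~~The change of variables (\ref{rot}) in (\ref{ellpair}), together with (E1), gives (\ref{trace})
for $f=e_{i_1,k_1}$. Iteration gives it for all $f$. For generic $w$, the function $\rho\mapsto\Phi(\rho w)$ is
holomorphic on $\C^\times$, and it is bounded because $|\mu^\beta|=1$. So $\Phi$ is homogeneous of degree $0$.
The values (\ref{ellpair}) with $\sum k_a=0$ are therefore all the Laurent coefficients of $\Phi/D$.~~~Q.E.D.

\medskip
The next proposition is the heart of the proof.

\begin{prop}\label{extend}
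Every $\C$-valued trace on $\cB$ extends uniquely to a trace $\ell$ on $\cS$. The values of $\ell$ are
rational functions of $p$ with no poles in $|p|<1$.
\end{prop}
{\it Proof.}~~{\it Uniqueness and poles.} We use induction on $\nu$, the case $\nu=0$ being $\cB_\beta$.
By Proposition \ref{fact} it suffices to treat $f_-*f_+$ with $f_+\in\cS^+_{\gamma,H}$, $H\geq1$.
By (\ref{twist}) we have $f_+*f_-=q(\gamma,\beta-\gamma)\,f_-*f_++h$ with $\nu(h)<H-\ve\cdot\gamma$. So (\ref{trace}) gives
\begin{equation}\label{rec}
\bigl(1-q(\gamma,\beta-\gamma)\mu^\gamma p^H\bigr)\,\ell(f_-*f_+)=\mu^\gamma p^H\ell(h).
\end{equation}
The factor on the left does not vanish for $|p|<1$, since $q_{ij}$ and $\mu_i$ have modulus one.

{\it Existence.} By the first part it suffices to work over $\C(p)$. Let $\sigma$ be the automorphism
which multiplies $\cS_{\gamma,d}$ by $\mu^\gamma p^d$. Let $C(\cS)$ be the part of weight $\beta$ and degree $0$
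of the Hochschild complex of $\cS$ twisted by $\sigma$. This means that the last face of
$a_0\otimes\cdots\otimes a_m$ is $(-1)^m\sigma(a_m)*a_0\otimes a_1\otimes\cdots\otimes a_{m-1}$.
The traces on $\cS$ are the functionals on $H_0(C(\cS))$.

Filter $C(\cS)$ by the sum of the $\nu(a_j)$. In the lowest step all $a_j$ lie in $\cS^-$ and their
degrees add up to $0$, so this step is $C(\cB)$. It remains to show that all other graded pieces are
acyclic, for then $H_0(C(\cB))\to H_0(C(\cS))$ is an isomorphism.

By Proposition \ref{fact}, the piece $\nu=H-\ve\cdot\gamma>0$ is the part of the complex of
$\cS^+\otimes\cS^-$ in which the $\cS^+$-components have total weight $\gamma$ and total degree $H\geq1$.
The tensor product of the bar resolutions of $\cS^+$ and $\cS^-$ is a free bimodule resolution of the twisted
tensor product (\ref{twist}), see \cite[Section 4]{BO}. Computing with it, we find that our piece is
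quasi-isomorphic to a tensor product $C^+\otimes C^-$ of twisted Hochschild complexes of $\cS^+$ and $\cS^-$.
Here $C^+$ is taken in weight $\gamma$ and degree $H$. Its twist is
$$\sigma_+(f)=q(\wt f,\beta-\gamma)\,\sigma(f),$$
because $f\in\cS^+$ passes all the $\cS^-$-components when it goes round the cycle.
On a twisted Hochschild complex the twisting automorphism is homotopic to the identity, the homotopy being
Connes' operator (see \cite{HK}). But $\sigma_+$ acts on $C^+$ by the scalar
$q(\gamma,\beta-\gamma)\mu^\gamma p^H\neq1$. Hence $C^+$ is acyclic.~~~Q.E.D.

\subsection{Construction of $L_p(v)$}

Let $v\in\cA_\beta(\chi)$, and let $\ell$ be the trace on $\cS$ which extends $(\,\cdot\,,v)$.

\medskip\noindent{\it Step 1: a formal series.}
Expand $\ell=\sum_{H\geq0}p^H\ell_H$. By (\ref{trace}) and Proposition \ref{extend},
\begin{equation}\label{div}
\ell(\cS_{\gamma,-k}*\cS_{\beta-\gamma,k})\subset p^k\C[[p]]\qquad(k\geq0).
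\end{equation}
So $\ell_H$ vanishes on $\cN^H_\beta$. By Proposition \ref{dual}, $\ell_H=(\,\cdot\,,f_H)$ for a unique
$f_H\in\cS_\beta^{\leq H}$. Since $\ell|_{\cB}=(\,\cdot\,,v)$ does not depend on $p$, we have $f_0=v$ and
$\pi(f_H)=0$ for $H\geq1$. We put
\begin{equation}\label{series}
\Phi=\Pi\sum_{H\geq0}p^Hf_H\in\cS_{\beta,0}[[p]],\qquad\mbox{so that}\quad\pi(\Phi/\Pi)=v.
\end{equation}

\noindent{\it Step 2: quasi-periodicity.}
Fix an ordering of the variables. Put $y_a=w_{a+1}/w_a$ for $1\leq a<n$ and $y_0=pw_1/w_n$, so that
$p=y_0\cdots y_{n-1}$. By (\ref{form}) the expansion of $\Phi/D$ is
\begin{equation}\label{gen}
\sum_{k_1+\cdots+k_n=0}\ell(e_{\bi,\bk})\,w^{-\bk},\qquad
w^{-\bk}=\prod_{a=1}^{n-1}y_a^{k_1+\cdots+k_a}.
\end{equation}
By (\ref{div}) this series lies in $\C[[y_0,\dots,y_{n-1}]]$. The rotation (\ref{rot}) permutes the $y_a$
cyclically and preserves $D$ and $\Theta$. By (\ref{trace}) with $f=e_{i_1,k_1}$, it multiplies (\ref{gen}) by $\mu_{i_1}$.
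Now $\varphi=\Theta\Phi$ is a series in $p$ whose coefficients are Laurent polynomials, and a change of ordering
multiplies $\Theta$ by a monomial. We conclude that, coefficient by coefficient,
\begin{equation}\label{thetaeq}
\varphi(\dots,pw_a,\dots)=\mu_{i_a}\frac{\Theta(\dots,pw_a,\dots)}{\Theta(\dots,w_a,\dots)}\,\varphi(\dots,w_a,\dots)
\end{equation}
for $a=1$. Any variable can be put first, so this holds for all $a$.

\medskip\noindent{\it Step 3: theta series.}
Let $M$ be the Laplacian matrix of the graph on $\{1,\dots,n\}$ with $d_{ab}$ edges between $a$ and $b$, and
let $M_a$ be its rows. The ratio in (\ref{thetaeq}) equals $w^{-M_a}$ times a sign and a power of $p$.
So (\ref{thetaeq}) expresses the coefficient $c_{{\bf n}+M_a}$ of $\varphi=\sum c_{\bf n}w^{\bf n}$ as $p^{n_a}c_{\bf n}$
times a constant independent of ${\bf n}$.

Shifting all the variables of a connected component $C$ of the graph leaves $\Theta$ unchanged. Hence
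$c_{\bf n}\neq0$ requires $\sum_{a\in C}n_a=0$ and $\prod_{a\in C}\mu_{i_a}=1$ for every $C$. If the second
condition fails, then $\varphi=0$ and there is nothing to prove. Otherwise the vectors ${\bf n}$ satisfying the
first condition form finitely many cosets of $M\Z^n$, and each coset supports one solution
$$\varphi_j=\sum_{\bf n}b_{\bf n}\,p^{Q_j({\bf n})}w^{\bf n},\qquad|b_{\bf n}|=1.$$
Here $Q_j$ is an integer valued quadratic function on the coset. Its leading part is positive definite, since
$M$ is positive definite modulo its kernel. We normalize $\min Q_j=0$. Then the $\varphi_j$ are holomorphic on
$\{|p|<1\}\times(\C^\times)^n$. They are linearly independent for every $p$, including $p=0$, because their
supports are disjoint. We have $\varphi=\sum_ja_j(p)\varphi_j$ with $a_j\in\C[[p]]$.

\medskip\noindent{\it Step 4: convergence.}
Let $J_{\bk,j}(p)$ be the integral (\ref{ellpair}) with $\varphi_j/\Theta$ in place of $\Phi$.
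It is holomorphic in $|p|<1$. By (\ref{gen}) the formal series $a_j$ solve the linear system
\begin{equation}\label{system}
\sum_jJ_{\bk,j}(p)\,a_j(p)=\ell(e_{\bi,\bk})\qquad(k_1+\cdots+k_n=0),
\end{equation}
whose right hand side is holomorphic in $|p|<1$. The columns of $(J_{\bk,j})$ are the Laurent coefficients of the
functions $\varphi_j/\Theta D$, so they are linearly independent at every point of the disc. By Cramer's rule
the $a_j$ are meromorphic in the disc, and they satisfy (\ref{system}) identically. Near any given point we can
solve (\ref{system}) with a minor which does not vanish there. So the $a_j$ are holomorphic in the whole disc.

We define $L_p(v)=\sum_ja_j(p)\varphi_j/\Theta$. Its Taylor series in $p$ is (\ref{series}), so it is symmetric and
$L_0(v)=v$. Condition (E1) is (\ref{thetaeq}). For (E2), let $K$ be a compact subset of the domain $\Omega$ at a point $p_0$.
Then $\Delta L_p(v)$ is holomorphic in $(p,w)$ for $w$ near $K$ and $p$ in a disc of radius greater than $|p_0|$.
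So at $p_0$ its Taylor series, whose coefficients lie in $\Delta\cS_\beta$, converges uniformly on $K$.
Finally $\langle\,\cdot\,,L_p(v)\rangle=\ell$ on $\cS_{\beta,0}$, because both sides are holomorphic in $p$ with the
same Taylor series. In particular (\ref{char}) holds.

\subsection{Proof of $\cA_\beta(\chi)\cong\cQ^p_\beta(\chi)$}

{\it Proof of Theorem \ref{main}, first part.}~~Let $\Phi\in\cQ^p_\beta(\chi)$. By Lemmas \ref{Qtrace} and
\ref{Atrace}, the restriction of $\langle\,\cdot\,,\Phi\rangle$ to $\cB_\beta$ is $(\,\cdot\,,v)$ for a unique
$v\in\cA_\beta(\chi)$. By Proposition \ref{extend} and Lemma \ref{Qtrace}, $v$ determines $\Phi$.
By the preceding subsection every $v$ occurs.~~~Q.E.D.

\subsection{Proof of $L_p(v*v')=L_p(v)*L_p(v')$}

{\it Proof of Theorem \ref{main}, second part.}~~Put $\Psi=L_p(v)*L_p(v')$, and write $\widehat\Phi=L_p(v)/\Pi$,
$\widehat\Phi'=L_p(v')/\Pi$, each with its own factor $\Pi$. Comparing $\zeta^p_{ab}$ with $\zeta_{ab}$ and with the
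factors of $\Pi$ which join $A$ and $B$, we get
$$\frac{\Psi}{\Pi}=\sum_{A\sqcup B}\widehat\Phi(w_A)\widehat\Phi'(w_B)\prod_{a\in A,\,b\in B}\zeta_{ab}\,R_{i_ai_b}(w_b/w_a),$$
$$R_{ij}(w)=\frac{\prod_{t\in T_{ij}}(pw/t;p)_\infty}{\prod_{t\in T_{ji}}(ptw;p)_\infty}.$$
The point is that $R_{ij}(w)$ contains only nonnegative powers of $w$, and $R_{ij}(0)=1$. So each coefficient in $p$ of
$\prod R_{i_ai_b}-1$ is a sum of products of a symmetric Laurent polynomial in $w_A$ of degree $-k$ and one in $w_B$ of
degree $k$, with $k>0$. The coefficients of $\widehat\Phi$ and $\widehat\Phi'$ have degree $0$. Therefore
$$\Psi/\Pi\in\widehat\Phi*\widehat\Phi'+\cN^0[[p]],$$
where $*$ is the trigonometric product. Since $\pi$ is a homomorphism, (\ref{series}) gives $\pi(\Psi/\Pi)=v*v'$.

The function $\Psi$ satisfies (E1). It satisfies (E2) by the argument of Step 4, since its Taylor coefficients lie in $\cS$.
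As $\cB$ is orthogonal to $\cN^0$, we have $\langle f,\Psi\rangle=(f,v*v')$ for $f\in\cB$, first as Taylor series and then for
all $p$. By the first part, $v*v'\in\cA_{\gamma+\beta}(\chi)$ and $\Psi=L_p(v*v')$.~~~Q.E.D.

\section{Singular Vectors and Transfer Matrices}

Let $\g$ be a symmetrizable Kac-Moody algebra with simple roots $\alpha_i$ and invariant form $(\ |\ )$.
Let $|q|=1$, and fix a value of $\log q$. In this section we assume
$$d_{ij}\leq1,\qquad q_{ii}=q^{-(\alpha_i|\alpha_i)},\qquad q_{ij}q_{ji}=q^{-2(\alpha_i|\alpha_j)}.$$
The standard choice is $T_{ij}=\{q^{-(\alpha_i|\alpha_j)}\}$, which gives the algebra of \cite{FO2,FJMOP}.
To include the parameter $s$ of \cite{KS}, choose $\kappa_{ij}$ with
$\kappa_{ii}=\kappa_{ij}\kappa_{ji}=1$ and $\kappa_{ij}^2q_{ij}=q^{-(\alpha_i|\alpha_j)}$.
Let $\kappa(\gamma,\beta)=\prod\kappa_{ij}^{\gamma_i\beta_j}$. In both shuffle algebras put
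$f\circ g=\kappa(\wt f,\wt g)\,f*g$. For the standard choice we take $\kappa=1$.

\subsection{Verma Modules and the Grothendieck Ring}

Let $U\subset\cB$ be the subalgebra generated by the $e_i=e_{i,0}$. Let $M(\Lambda)$ be the Verma module
with a real highest weight $\Lambda$. The next two theorems are further {\bf Main Results}.

\begin{thm}\label{verma}
Let $\chi_i=q^{2(\Lambda|\alpha_i)}$.\\
{\rm (i)} Let $q$ be transcendental. Then $F_i\mapsto e_i$ is an isomorphism $U_q({\mathfrak n}_-)\cong(U,\circ)$.
It identifies the singular vectors of weight $\Lambda-\beta$ in $M(\Lambda)$ with $U\cap\cA_\beta(\chi)$.
So $L_p$ gives an embedding
\begin{equation}\label{emb}
{\rm Hom}_{U_q(\g)}(M(\Lambda-\beta),M(\Lambda))\hookrightarrow\cQ^p_\beta(\chi)
\end{equation}
which takes composition to the product $\circ$.\\
{\rm (ii)} If moreover $\g$ is of finite type, with the standard choice, then $(\ref{emb})$ is bijective.\\
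{\rm (iii)} Let $\g$ be of type $ADE$, with the standard choice and $(\alpha_i|\alpha_i)=2$, and let $q^2$ be a root of unity of order $l\geq3$.
Then {\rm (i)} holds for the small quantum group and its Verma modules.
\end{thm}

Now let $\g$ be affine, with minimal imaginary root $\delta$, and let $q$ be transcendental. Let $\xi$ be a unitary
character of the weight lattice of the underlying finite dimensional algebra. It acts on every finite dimensional
$U_q(\g)$-module $V$ of type $1$, and $\xi E_i\xi^{-1}=\xi_iE_i$. Let $e_i$ act on $V$ as $E_i$, and define
$t_V^{(m)}\in U_{m\delta}$ by
\begin{equation}\label{tV}
(f,t_V^{(m)})={\rm Tr}_V(\xi f)\qquad(f\in U_{m\delta}).
\end{equation}
The series $\sum\lambda^mt_V^{(m)}$ is the twisted trace over $V$ of the quasi-$R$-matrix. It is the algebraic
form of the transfer matrix of \cite{BLZ,BHK}, cf.\ \cite{FR}.

\begin{thm}\label{transfer}
Put $\chi_i=q_{ii}\xi_i^{-1}$. Then $t_V^{(m)}\in\cA_{m\delta}(\chi)$, and
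$$V\longmapsto{\cal T}_V(\lambda)=\sum_{m\geq0}\lambda^mL_p(t_V^{(m)})$$
is a ring homomorphism from the Grothendieck ring of finite dimensional $U_q(\g)$-modules of type $1$ to
$\prod_m\lambda^m\cQ^p_{m\delta}(\chi)$. In particular the coefficients of all the ${\cal T}_V(\lambda)$ commute.
\end{thm}

\subsection{Proof of the Correspondence with Singular Vectors}

For $f\in\cB$, the number $(e_{i_1}*\cdots*e_{i_n},f)$ is the iterated limit of $f$ for $|w_1|\gg\cdots\gg|w_n|$.
In this limit $\zeta_{ab}$ tends to $q_{i_ai_b}$ if $a<b$, and to $1$ if $a>b$. Let $e_A$ be the ordered
$\circ$-product of the $e_{i_a}$ with $a\in A$. Then for $f,g\in\cB$,
\begin{equation}\label{lusztig}
(e_{i_1}\circ\cdots\circ e_{i_n},f\circ g)=\sum_{A\sqcup B}(e_A,f)(e_B,g)
\prod_{a\in A,\,b\in B,\,a<b}q^{-(\alpha_{i_a}|\alpha_{i_b})}.
\end{equation}
So on words in the $e_i$ our form is the standard form on the free algebra, up to normalization. Its radical
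contains the Serre elements, and is generated by them if $q$ is transcendental \cite[33.1]{L}.

\begin{lem}\label{nondeg}
In cases {\rm (i)} and {\rm (iii)} of Theorem \ref{verma}, the form on $U$ is nondegenerate, and $(U,\circ)$ is the
negative part of the quantum group in question.
\end{lem}
{\it Proof.}~~We first check the Serre relations. If $d_{ij}=0$, then $e_i$ and $e_j$ commute. Otherwise let $S\in\cB$ be
the Serre element of weight $k\alpha_i+\alpha_j$, in the variables $w_1,\dots,w_k$ and $w$. By symmetry $S$ has no
pole at $w_a=w_b$. It is homogeneous of degree $0$, and bounded as $w_a\to0,\infty$. So
$$S=\frac{\sum_{m=0}^kc_m\,{\rm e}_m(w_1,\dots,w_k)\,w^{k-m}}{\prod_a(w_a-w)},$$
where the ${\rm e}_m$ are the elementary symmetric polynomials. The $c_m$ are, up to sign, the iterated limits of $S$.
These vanish because $S$ lies in the radical. So $S=0$, which settles case (i).

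In case (iii) regard $q$ first as a variable. We have $e_i^{*k}=\prod_{j=1}^k\frac{1-q^{-2j}}{1-q^{-2}}$.
So the divided powers, and hence the whole of Lusztig's integral form, map to functions which are regular in $q\in\C^\times$.
The root vectors satisfy $F_\alpha^l=[l]_q!\,F_\alpha^{(l)}$, so $F_\alpha^l$ vanishes in $U$ at our value of $q$.
Thus $U$ is spanned by the ordered monomials in the root vectors with exponents less than $l$. The rank of the form
is the dimension of the Nichols algebra, which equals the number of these monomials \cite{R,H}.~~~Q.E.D.

\begin{lem}\label{onU}
In these cases, $v\in U_\beta$ lies in $\cA_\beta(\chi)$ if and only if $(\,\cdot\,,v)$ satisfies $(\ref{trace})$ for
$f,g\in U$. It suffices to impose the defining condition of $\cA_\beta(\chi)$ for sets $A$ with one element.
\end{lem}
{\it Proof.}~~The limits $v^{A\to0}$ and $v^{A\to\infty}$ lie in $U\otimes U$. So the first claim follows from (\ref{two}) and
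Lemma \ref{nondeg}. The identity (\ref{trace}) for the generators $f=e_i$ implies it for all $f\in U$, which gives the second.~~~Q.E.D.

\medskip\noindent
{\it Proof of Theorem \ref{verma}.}~~Let $v=e_{j_1}\circ\cdots\circ e_{j_n}$ have weight $\beta$, and let $w$ be a variable of
colour $i$. Put $\gamma_a=\sum_{b>a}\alpha_{j_b}$, and let $v_a$ be the word with the $a$-th letter omitted. Taking the limits of the
factors $\zeta$ which contain $w$, and using (\ref{mu}), we get
$$v^{w\to0}-\mu_iv^{w\to\infty}=\kappa(\alpha_i,\beta)\,q^{-(\alpha_i|\beta-\alpha_i)}
\sum_{a:\,j_a=i}\bigl(q^{(\alpha_i|\gamma_a)}-\chi_iq^{-(\alpha_i|\gamma_a)}\bigr)v_a.$$
On the other hand, in $M(\Lambda)$ the element $E_iv$ is a fixed nonzero multiple of
$$\sum_{a:\,j_a=i}\bigl(q^{(\Lambda-\gamma_a|\alpha_i)}-q^{-(\Lambda-\gamma_a|\alpha_i)}\bigr)v_a.$$
The two expressions agree up to a nonzero factor depending only on $i$, $\beta$ and $\Lambda$. By Lemma \ref{onU}, the singular
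vectors are exactly $U\cap\cA_\beta(\chi)$. The momentum $\chi^{(\beta)}$ corresponds to $\Lambda-\beta$, and composition of
homomorphisms is multiplication of singular vectors. So (i) and (iii) follow from Theorem \ref{main}.
In finite type with $q$ transcendental, $\cB$ is generated by the $e_i$ \cite[Section 6]{NT}. That is, $\cB=U$, which gives (ii).~~~Q.E.D.

\subsection{Proof of ${\cal T}_{V\otimes W}={\cal T}_V*{\cal T}_W$}

{\it Proof of Theorem \ref{transfer}.}~~By Lemma \ref{nondeg}, (\ref{tV}) defines $t_V^{(m)}$. Let $\beta=m\delta$,
$f\in U_\gamma$ and $g\in U_{\beta-\gamma}$. Cyclicity of the trace gives
${\rm Tr}_V(\xi\,g\circ f)=\xi^{-\gamma}{\rm Tr}_V(\xi\,f\circ g)$. In terms of $*$, this is (\ref{trace}) with multipliers
$\xi_i^{-1}\kappa(\alpha_i,\beta)^2$. Since $(\beta|\alpha_i)=0$, these are the $\mu_i$ of (\ref{mu}). By Lemma \ref{onU},
$t_V^{(m)}\in\cA_{m\delta}(\chi)$. Note that $\chi^{(\delta)}=\chi$ and $\kappa(\delta,\delta)=1$, so $\circ$ and $*$ agree on these spaces.

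The Grothendieck ring is commutative \cite{FR}, and does not depend on the choice among the standard coproducts. We use
$E_i\mapsto E_i\otimes K_i^{-1}+1\otimes E_i$. Then $e_{i_1}\circ\cdots\circ e_{i_n}$ acts on $V\otimes W$ by
$$\sum_{A\sqcup B}e_A\otimes e_BK_{\wt A}^{-1}\prod_{a\in A,\,b\in B,\,a<b}q^{-(\alpha_{i_a}|\alpha_{i_b})}.$$
Only the terms with $\wt A\in\Z\delta$ contribute to the trace, and $K_\delta=1$ on $W$. Comparison with (\ref{lusztig}) gives
$t^{(m)}_{V\otimes W}=\sum_kt_V^{(k)}*t_W^{(m-k)}$. Traces are additive in exact sequences. It remains to apply (\ref{mult}).~~~Q.E.D.

\section{Nonlocal Integrals of Motion}

\subsection{Transfer Matrix for $W_{q,t}(\widehat{sl_N})$}

We use the notation of \cite{KS}: $z=x^{2u}$, $r^*=r-1$, the theta function $[u]=[u]_r$ with periods $r$ and $r\tau$, the zero modes
$P_\alpha$, and the screening currents $F_j(z)$, $j\in\Z/N\Z$. Let $N\geq3$, $0<x<1$, $r>1$ and $0<s<N$. We work on a Fock space
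on which the $P_\alpha$ take real values. Put
$$q=e^{\pi\sqrt{-1}/r},\qquad w=e^{2\pi\sqrt{-1}u/r},\qquad p=e^{2\pi\sqrt{-1}\tau}=e^{2\pi^2/(r\log x)},$$
and assume that $q$ is transcendental. Then $[u]$ is a constant multiple of $w^{-1/2}\theta(w)$. We take the cyclic quiver with
$$T_{jj}=\{q^{-2}\},\qquad T_{j,j+1}=\{q^{2-2s/N}\},\qquad T_{j+1,j}=\{q^{2s/N}\},$$
and the character $\xi$ whose value on a weight $\omega$ is $\exp(-2\pi\sqrt{-1}\sqrt{r^*/r}\,P_\omega)$.
In weight $m\delta$ we then have $\mu_j=\exp(2\pi\sqrt{-1}\sqrt{r^*/r}\,P_{\alpha_j})$. Put
$$Z_{jj}(u)=\frac{[u-1]}{[u]},\qquad Z_{j,j+1}(u)=\frac{[u+1-\frac sN]}{[u]},\qquad
Z_{j+1,j}(u)=-\frac{[u+\frac sN]}{[u]},$$
and $Z_{ij}=1$ otherwise. The exchange relations of \cite[Section 2.3]{KS} say that
$$X=F_{i_1}(z_1)\cdots F_{i_n}(z_n)\Big/\prod_{a<b}Z_{i_ai_b}(u_a-u_b)$$
does not depend on the ordering of the currents.

\begin{df}
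For $\Phi\in\cQ^p_{m\delta}(\chi)$ and a module $V$ over $U_q(\widehat{sl_N})$ as above, we define
$${\cal O}(\Phi)=\frac{(-1)^{Nm(m-1)/2}}{(m!)^N}\oint_{|z_a|=1}\prod_a\frac{dz_a}{2\pi\sqrt{-1}z_a}\,X\,\Phi,
\qquad{\bf T}_V(\lambda)={\cal O}({\cal T}_V(\lambda)).$$
\end{df}

Up to a constant, the nonlocal integral of motion ${\cal G}_m$ of \cite{KS} is given by the same integral with the kernel
\begin{equation}\label{Gm}
\Phi_m=\vartheta\cdot\frac{\prod_{a\neq b,\ i_a=i_b}[u_a-u_b-1]}{\prod_{i_b=i_a+1}[u_a-u_b]}.
\end{equation}
Here $\vartheta$ is any of the theta functions of \cite[Section 4.1]{KS}, evaluated at the sums of the variables of each colour.
The quasi-periodicity of $\vartheta$ and $[u]$ shows that $\Phi_m$ satisfies (E1) with the above $\mu_j$. So $X\Phi$ is single valued in the
$z_a$ for every $\Phi\in\cQ^p_{m\delta}(\chi)$, as it is for $\Phi_m$. It is regular on the contour by the Appendix.

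\begin{thm}\label{operators}
{\rm (i)} The map $V\mapsto{\bf T}_V(\lambda)$ is a ring homomorphism. In particular,
$${\bf T}_{V\otimes W}(\lambda)={\bf T}_V(\lambda){\bf T}_W(\lambda),\qquad[{\bf T}_V(\lambda),{\bf T}_W(\lambda')]=0.$$
{\rm (ii)} Let $r,s$ and the momenta be generic, and let $x$ lie outside a countable set. Then the coefficients of
${\bf T}_V(\lambda)$ are polynomials in the ${\cal G}_m$. Hence they commute with all ${\cal G}_m$ and ${\cal I}_n$.
\end{thm}

\noindent{\bf Example}~~Rescaling $E_0$ by $c$ replaces ${\bf T}_V(\lambda)$ by ${\bf T}_V(c\lambda)$. So the transfer matrices
${\bf T}_{a,k}$ of the symmetrically normalized Kirillov-Reshetikhin modules satisfy, for every $x$, the $T$-system of the conformal theory:
$${\bf T}_{a,k}(q\lambda){\bf T}_{a,k}(q^{-1}\lambda)={\bf T}_{a,k+1}(\lambda){\bf T}_{a,k-1}(\lambda)+{\bf T}_{a+1,k}(\lambda){\bf T}_{a-1,k}(\lambda).$$

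\subsection{Proof of the Fusion and Commutation Relations}

{\it Proof of Theorem \ref{operators}.}~~(i) Let $\Phi,\Phi'$ have weights $m\delta,m'\delta$, with variables $A,B$.
The currents in $X$ have total charge zero, so they commute with the momenta. By the Appendix the operator product
$X(z_A)X(z_B)$ converges on the contour, and it equals $X(z_{A\cup B})\prod_{a\in A,b\in B}Z_{i_ai_b}(u_a-u_b)$. We have
$$Z_{jj}=q\,\zeta^p_{jj},\qquad Z_{j,j+1}=q^{-1+s/N}\zeta^p_{j,j+1},\qquad Z_{j+1,j}=-q^{-s/N}\zeta^p_{j+1,j}.$$
The product of these constants over $A\times B$ is $(-1)^{Nmm'}$. Symmetrizing the integrand, we obtain
${\cal O}(\Phi){\cal O}(\Phi')={\cal O}(\Phi*\Phi')$. Now apply Theorem \ref{transfer}.

(ii) For generic $r,s$, the algebra $\cS$ consists of the functions with simple poles at $w_a=w_b$ for adjacent colours which vanish on the
wheels (\cite{N3}, see \cite[Section 1]{FT}). Every wheel contains two variables of the same colour with ratio $q^2$. So
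$\Phi_m\in\cQ^p_{m\delta}(\chi)$.

Take for $\vartheta$ the products $\widetilde\vartheta_\alpha$ of $N$ theta functions from \cite[Section 4.1]{KS}. After normalization, $\Phi_m$ is
holomorphic in $|p|<1$. Its value at $p=0$ is the function $F_m^\mu$ of \cite[Section 2]{FT}, where the free parameter $\mu$ is determined by $\alpha$.
By (\ref{char}), $L_p^{-1}(\Phi_m)$ is holomorphic in $p$ and has the same value at $p=0$.

Feigin and Tsymbaliuk consider the algebra defined by those conditions of $\cA$ in which $\wt A$ is a sum of consecutive simple roots.
For generic momenta they prove that it is a polynomial algebra on generators of the form $F_m^\mu$ \cite[Section 2]{FT}.
It contains $\oplus_m\cA_{m\delta}(\chi)$, which in turn contains the generators, so the two algebras coincide.
Hence in each weight the monomials in the corresponding $L_p^{-1}(\Phi_m)$ form a basis at $p=0$, and therefore for all $p$ outside a
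discrete set. By Theorem \ref{main} the $\Phi_m$ then generate $\oplus_m\cQ^p_{m\delta}(\chi)$. The last claim follows from the relations
$[{\cal G}_m,{\cal G}_n]=[{\cal I}_m,{\cal G}_n]=0$ of \cite{KS}.~~~Q.E.D.

\appendix
\section{Normal Ordering}

Put $\{z\}=(z;x^{2r})_\infty$ and $y=z_2/z_1$. Up to constants and powers of $z_1$, the normal ordering factors of the screening
currents are as follows \cite[Appendix]{KS}:
$$F_j(z_1)F_j(z_2):\ \ (1-y)\frac{\{x^2y\}}{\{x^{2r-2}y\}},\qquad
F_j(z_1)F_{j+1}(z_2):\ \ \frac{\{x^{2r-2+2s/N}y\}}{\{x^{2s/N}y\}}.$$
The factor for $F_{j+1}(z_1)F_j(z_2)$ has the denominator $\{x^{2-2s/N}y\}$. For $r>1$ and $0<s<N$ these factors have no poles in
$|y|\leq1$, so products of currents converge on the unit circles. After division by $Z_{jj}$ and $Z_{j,j+1}$, the two displayed factors
become, up to nowhere vanishing functions,
$$\frac{(1-y)[u_1-u_2]}{\{x^{2r-2}y\}\{x^{2r-2}/y\}},\qquad
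\frac{[u_1-u_2]}{\{x^{2s/N}y\}\{x^{2-2s/N}/y\}}.$$
These are regular on $|y|=1$. Their zeros at $y=1$ cancel the poles of the kernels $\Phi$ and of the functions $Z_{ij}$ on the contour.

\end{document}
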